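\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Hy}{\mathbb H}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Exceptional Points in the $d$-Elliptic Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compact Riemann surface is exceptional if its full automorphism group acts with a triangular signature, and $d$-elliptic if it is a $d$-sheeted cover, Galois or not, of an elliptic curve. Tyszkowska and Weaver proved that in each genus $g>5$ at most four exceptional $2$-elliptic surfaces are symmetric. We prove a bound independent of the genus for every $d$. If $d=\prod q^{\mu_q}$, the best bound in large genus lies between two fixed positive powers of $\prod q^{\mu_q^2}$. For $d=p$ prime and $g>p^2+1$, we count both the exceptional surfaces and the symmetric ones exactly. The best bound is then $12$ for $p=3$, and otherwise it is $(3p^2-5p+6)/2$, increased by one if $p\equiv1$ mod $4$. We also bound the number of symmetric exceptional surfaces of given genus in terms of the gonality alone.
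\end{abstract}
{\it Key words.} quasiplatonic surface, cover of an elliptic curve, symmetric surface, gonality.

\section{Introduction}

A point of the moduli space $\M_g$, $g\ge2$, is called {\it exceptional}, or quasiplatonic, when the full group of conformal automorphisms of the corresponding surface acts with a triangular signature. Such points are numerous: by a theorem of Schlage-Puchta and Wolfart \cite{SW}, their number in genus at most $g$ has growth type $g^{\log g}$. One therefore asks how many of them lie in a given locus of $\M_g$, and how many of those are {\it symmetric}. A surface is symmetric if it has an anticonformal involution (a {\it symmetry}), or equivalently a model over $\mathbb R$.

Weaver \cite{We} found that the hyperelliptic locus has exactly three exceptional points when $g>30$. Tyszkowska and Weaver \cite{TW}, building on the classification in \cite{T}, treated the double covers of elliptic curves for $g>5$. They showed that the number of exceptional points in this locus is unbounded as $g$ varies, whereas at most four in any one genus are symmetric. Symmetric ones occur only if $g-1=ka^2$ with $k\in\{1,2,3,6,10,30\}$.

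We extend this theorem to covers of every degree, with no Galois hypothesis. For $d\ge2$, the {\it $d$-elliptic locus} $\M_g(d)$ consists of the surfaces of genus $g$ having a holomorphic map of degree $d$ onto an elliptic curve. Let $N_d(g)$ be the number of its exceptional points, and $S_d(g)$ the number of symmetric ones. For an integer with prime factorization $n=\prod q^{\mu_q}$, put
$$n^*=\prod q^{\mu_q^2}.$$
We show (Theorem~\ref{T:main}) that there are absolute constants $c,C>0$ with
$$(d^*)^c\ \le\ \limsup_{g\to\infty}S_d(g)\ \le\ \max_{g>21d^2}S_d(g)\ \le\ (d^*)^C\qquad\mbox{for every }d\ge2 .$$
Thus the best bound is polynomial in $d$ for squarefree $d$, and is of type $d^{\log d}$ for powers of $2$. The function $N_d(g)$ is unbounded for every $d$. For $g>21d^2$ it is a finite linear combination of functions which count Gaussian or Eisenstein ideals (Theorem~\ref{T:shape}).

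When $d=p$ is prime and $g>p^2+1$, we compute $N_p(g)$ and $S_p(g)$ exactly (Theorem~\ref{T:prime}). The greatest value of $S_p(g)$ in this range is
$$4,\ 12,\ 29,\ 59,\ 157,\ \dots\qquad\mbox{for }p=2,\ 3,\ 5,\ 7,\ 11,\ \dots$$
(Corollary~\ref{C:max}). For $p=2$ we recover the count of symmetric points in \cite{TW}, and we replace the unboundedness of $N_2(g)$ by a formula.

Boundedness does not require a map to an elliptic curve. In every genus, at most $d^{C\log d}$ symmetric exceptional points have gonality at most $d$, and this is optimal apart from $C$ (Theorem~\ref{T:gonality}). In particular there is a bound independent of $g$ in the locus of $d$-sheeted covers of surfaces of any fixed genus. We do not determine the best values of $c$ and $C$.

The paper is arranged as follows. Section~\ref{S:triangle} recalls what we need about triangle groups. In Section~\ref{S:periodic} we unfold an exceptional point of $\M_g(d)$ to a branched cover of the Euclidean plane, and describe the exceptional points with a given unfolding. Section~\ref{S:counting} contains the estimate which bounds the number of unfoldings; it uses the classification of finite simple groups. Section~\ref{S:prime}, which is independent of Section~\ref{S:counting}, treats prime degrees, and Section~\ref{S:exceptional} treats arbitrary degrees. In Section~\ref{S:ovals} we give a sharp bound for the number of ovals of a symmetry when $d$ is odd.

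The description of actions on tori by Gaussian and Eisenstein ideals is taken from \cite{TW}; see also \cite{SS}. Related work on cyclic covers with triangular actions includes \cite{GWW}, \cite{JS} and \cite{T2}.

\section{Triangle groups}\label{S:triangle}

Let $F$ be the free group on $x_1,x_2$, and put $x_3=(x_1x_2)^{-1}$. A Fuchsian triangle group $\Lambda$ of signature $[m_1,m_2,m_3]$ is a quotient of $F$, in which $x_j$ becomes a rotation of the hyperbolic plane $\Hy$ through $2\pi/m_j$. If $\Gamma$ is a torsion-free normal subgroup of $\Lambda$, of any index, then the kernel of $F\to\Lambda/\Gamma$ determines the $m_j$. Hence it determines the surface $\Hy/\Gamma$ with its action of $\Lambda/\Gamma$. If $G=\Lambda/\Gamma$ is finite and $\Hy/\Gamma$ has genus $g$, then
\begin{equation}\label{E:RH}
2g-2=|G|\Bigl(1-\frac1{m_1}-\frac1{m_2}-\frac1{m_3}\Bigr)<|G|.
\end{equation}

We use two facts from Singerman \cite{Si}. First, a Fuchsian group containing a triangle group is a triangle group. Thus a compact surface with any triangular action is exceptional. Second, a triangle group is maximal unless two of its periods are equal or its signature is, up to order, $[2,n,2n]$ or $[3,n,3n]$. The next lemma is well known.

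\begin{lema}\label{L:real}
An exceptional point with an anticonformal automorphism is symmetric.
\end{lema}
\begin{proof}
The automorphism $\sigma$ induces an anticonformal involution of the sphere $X/\Aut X$. This involution fixes one of the three branch points, so it fixes a circle. After multiplying $\sigma$ by an element of $\Aut X$, we may assume that it fixes a point whose stabilizer in $\Aut X$ is trivial. Then $\sigma^2=1$.
\end{proof}

For $t=4,6,3$, let $\zeta=e^{2\pi i/t}$ and $R=\Z[\zeta]$. The group $R\rtimes\langle\zeta\rangle$ of affine maps of $\C$ is the Euclidean triangle group of signature $[2,4,4]$, $[2,3,6]$, $[3,3,3]$, respectively. The ring $R$ is a principal ideal domain. We put $\varpi=1+i$ if $t=4$, and $\varpi=\sqrt{-3}$ otherwise.

Let $r_4(n)$ and $r_3(n)$ be the numbers of ideals of norm $n$ in the Gaussian and Eisenstein integers. Neither exceeds the number $\sigma_0(n)$ of divisors of $n$. Let $s_4(n)$ and $s_3(n)$ be the numbers of these ideals which equal their complex conjugates. The self-conjugate ideals are $(a)$ and $(a\varpi)$ with $a\in\Z$. Hence $s_4(n)=1$ if $n$ is a square or twice a square, $s_3(n)=1$ if $n$ is a square or three times a square, and both vanish otherwise. All four functions are $0$ at non-integers.

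\section{Periodic covers of the plane}\label{S:periodic}

We call $(g,d)$ {\it stable} if $g>21d^2$, or if $d$ is prime and $g>d^2+1$. The following lemma iterates the Castelnuovo--Severi inequality, as in the tower theorem of Nguyen and Saito \cite{NS}. The inequality says that a function field generated by two subfields, of indices $n_1,n_2$ and genera $g_1,g_2$, has genus at most $n_1g_1+n_2g_2+(n_1-1)(n_2-1)$ (\cite{St}, Theorem 3.11.3).

\begin{lema}\label{L:tower}
Let $(g,d)$ be stable and let $\gamma\in\{0,1\}$. Let $X$ be an exceptional point of genus $g$ with a map of degree $d$ onto a surface of genus $\gamma$. Let $Y$ be the surface whose function field is generated by all the subfields of $\C(X)$ of index $d$ and genus $\gamma$. Then $Y$ has genus at most $1$.
\end{lema}
\begin{proof}
Adjoin the subfields one at a time, omitting those already contained in the field obtained so far. Let $g_j$ be the genus of the $j$th field, and $n_j$ its degree over any of the subfields used. Thus $n_1=1$. With $m=n_{j+1}/n_j\ge2$, the inequality gives
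$$g_{j+1}-1\le m(g_j-1)+m^2n_j .$$
So $g_2-1\le n_2^2$. Since $n_j+m\le mn_j$ for $j\ge2$, induction gives $g_j-1\le n_j^2$ for all $j$.

If $\delta$ is the degree of $X\to Y$, it follows that $\delta\mid d$ and $g_Y-1\le(d/\delta)^2$. Since $g>d^2+1$, we have $\delta\ge2$. If $d$ is prime then $\delta=d$, and we are done. In general $G=\Aut X$ acts on $Y$ with a kernel of order dividing $\delta$. If $g_Y\ge2$, then (\ref{E:RH}) and the Hurwitz bound give $2g-2<|G|\le84\,\delta\,(d/\delta)^2\le42d^2$, contrary to $g>21d^2$.
\end{proof}

Consider a connected Riemann surface $P$ with a proper holomorphic map $u:P\to\C$ which is ramified somewhere. We write $\deg P$ for the degree of $u$. An isomorphism between two such objects is a biholomorphism which covers an affine map of $\C$. Automorphisms in this sense form a group $\Aut P$, with a homomorphism $\phi:\Aut P\to\Aff(\C)$ whose kernel is finite.

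A {\it lattice} of $P$ is a subgroup $L\le\Aut P$ which $\phi$ maps isomorphically onto a lattice $I$ of translations. We say that $L$ lies {\it over} $I$. The {\it genus} of $L$ is that of the compact surface $P/L$; it is at least $2$. We write $\Nor(L)$ for the normalizer of $L$ in $\Aut P$.

If $P$ has a lattice, we call it a {\it periodic cover}. The group $\phi(\Aut P)$ then preserves the nonempty, discrete, doubly periodic set of branch values, so it is a crystallographic group. Consequently $\Aut P$ lifts to a cocompact Fuchsian group. A subgroup of $\Aut P$ is {\it triangular} if it lifts to a triangle group.

\begin{thm}\label{T:unfold}
Let $(g,d)$ be stable. The assignment $(P,L)\mapsto P/L$ is a bijection onto the set of exceptional points of $\M_g(d)$ from the set of isomorphism classes of pairs in which $P$ is a periodic cover of degree dividing $d$ and $L$ is a lattice of genus $g$ with triangular normalizer. Moreover $\Aut(P/L)=\Nor(L)/L$. The surface $P/L$ is symmetric if and only if $L$ is normalized by an anticonformal automorphism of $P$ covering a map $z\mapsto\alpha\bar z+\beta$.
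\end{thm}
\begin{proof}
Let $X\in\M_g(d)$ be exceptional. By Lemma~\ref{L:tower}, all maps of degree $d$ from $X$ to elliptic curves factor through one map $X\to Y$, where $Y$ has genus $1$. So the holomorphic differentials pulled back by these maps span a single line $\C\omega$. The group $I$ of periods of $\omega$ lies in the period lattice of $Y$. It has rank two, since integration maps the compact surface $X$ onto $\C/I$.

The map $X\to\C/I$ has degree dividing $d$ and is surjective on fundamental groups. Its pull-back along $\C\to\C/I$ is therefore connected. It is a periodic cover $P$, and the deck group $L$ of $P\to X$ is a lattice. The covering $P\to X$ corresponds to the kernel of the period map, and $u$ is a primitive of $\omega$. Hence every conformal or anticonformal isomorphism between such surfaces lifts to the associated pairs. In particular $\Aut X=\Nor(L)/L$, so $\Nor(L)$ is triangular. The last assertion follows from Lemma~\ref{L:real}.

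Conversely, if $(P,L)$ is as stated, then $P/L$ is exceptional. Composing $P/L\to\C/\phi(L)$ with an isogeny gives a map of degree $d$. So $du$ spans the distinguished line, and the construction returns $(P,L)$.
\end{proof}

\begin{lema}\label{L:flat}
Let $H\le\Aut P$ be triangular, and let $K=H\cap\ker\phi$.
\begin{enumerate}
\item[(a)] In a suitable affine coordinate, $\phi(H)=R\rtimes\langle\zeta\rangle$ with $t\in\{3,4,6\}$. Every branch value of $u$ is a center of rotation of $\phi(H)$.
\item[(b)] Up to affine conjugacy, $F\to H\to\Aff(\C)$ is one of thirteen homomorphisms. Together with the kernel of $F\to H$, it determines $(P,H)$.
\item[(c)] The degree of $P$ is $|K|$ or $2|K|$. In particular, $u$ is Galois if its degree is odd or prime.
\end{enumerate}
\end{lema}
\begin{proof}
The flat metric $|du|$ descends to the sphere $P/H$. At the image of $x\in P$ it has cone angle $2\pi e_x/|H_x|$, where $e_x$ is the local degree of $u$ and $H_x$ is the stabilizer. Let $2\pi\theta_j$ be the angles at the three branch points of $P\to P/H$. The Gauss--Bonnet formula gives
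$$\theta_1+\theta_2+\theta_3+\sum(e_x-1)=1,$$
the sum being over the remaining orbits. Hence the sum vanishes, and $P/H$ is the double of a Euclidean triangle with angles $\pi\theta_j$. The $\phi(x_j)$ are the rotations through $2\pi\theta_j$ about its vertices. By the crystallographic restriction, the $\theta_j$ have common denominator $4$ or $6$. So they form one of the thirteen permutations of
$$(\tfrac12,\tfrac14,\tfrac14),\quad(\tfrac12,\tfrac13,\tfrac16),\quad(\tfrac13,\tfrac13,\tfrac13),\quad(\tfrac23,\tfrac16,\tfrac16).$$
In the first three cases $\phi(H)$ is the corresponding Euclidean triangle group. In the last it is the $[2,3,6]$ group of one half of the triangle. Comparing areas, we see that $P/H\to\C/\phi(H)$ has degree $1$ or $2$. This degree is $(\deg P)/|K|$.

It remains to prove the second assertion of (b). The kernel determines the surface $P$ and the action of $H$. If $u$ and $u'$ are equivariant for the same homomorphism, then $|u-u'|$ is $H$-invariant and attains a maximum. So $u-u'$ is constant.
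\end{proof}

For a triangular group $H$ we use the following notation. Let $T\le H$ be the preimage of the translation group $R$, and let $c\in H$ be a lift of $z\mapsto\zeta z$. The center $Z(T)$, written additively, is a module on which $c$ acts by conjugation. If $\Phi_t$ is the $t$th cyclotomic polynomial, then
$$A=\{a\in Z(T):\Phi_t(c)\,a=0\}$$
is an $R$-module, and $\phi:A\to R$ is $R$-linear. Put
$$I_H=\phi(A),\qquad \nu_H=|A\cap K|.$$
Let $\ell$ be the total branching number of $u$ over a set of representatives for $\C/R$. There are at most six centers of rotation modulo $R$. So a lattice over an ideal $I\subseteq R$ has genus $g$ given by
\begin{equation}\label{E:genus}
2g-2=\ell\,[R:I],\qquad 1\le\ell\le6(\deg P-1).
\end{equation}

\begin{lema}\label{L:module}
The ideal $I_H$ is nonzero. Every lattice which is a normal subgroup of $H$ lies over an ideal contained in $I_H$, and exactly $\nu_H$ such lattices lie over each nonzero ideal contained in $I_H$. The number of them having genus $g$ is
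$$\nu_H\,r\Bigl(\frac{g-1}{k}\Bigr),$$
where $r\in\{r_3,r_4\}$ and the positive integer $k$ depend only on $(P,H)$. A formula of the same shape holds for those which lie in a given normal subgroup $B$ of finite index in $H$.
\end{lema}
\begin{proof}
If $L\lhd H$ is a lattice, then $[L,T]$ and $\Phi_t(c)L$ lie in $L\cap K=1$. So $L$ is a submodule of $A$, isomorphic to the ideal $\phi(L)$. Such an $L$ exists: intersect any lattice with $H$, and take the normal core in $H$.

Now let $0\ne z\in I_H$. A normal lattice over $zR$ is generated, as a module, by its unique element over $z$. Conversely, for each of the $\nu_H$ elements $a\in A$ over $z$, the module $Ra$ is a lattice, and it is normal in $H=\langle T,c\rangle$. Writing $I=JI_H$ in (\ref{E:genus}), we get $g-1=k[R:J]$, where $k+1$ is the genus of a lattice over $I_H$. For the last assertion, replace $A$ by $A\cap B$.
\end{proof}

\section{Counting triangular actions}\label{S:counting}

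By Lemma~\ref{L:flat}(b), counting pairs $(P,H)$ reduces to counting normal subgroups of $F$ of given index in a fixed normal subgroup $M$, where $F/M$ may be infinite. We adapt the chief series method used by Mann \cite{Ma} and Lubotzky \cite{Lu} for $M=F$.

Write $h^i$ for the dimension of a cohomology group. Guralnick, Kantor, Kassabov and Lubotzky (\cite{GKKL}, Theorems B and C) proved that
\begin{equation}\label{E:GKKL}
h^2(W,V)\le19\dim V
\end{equation}
if $W$ is a nonabelian finite simple group, and also if $W$ is any finite group and $V$ is faithful and irreducible. We also use the facts that nonabelian finite simple groups have even order and two generators, and that at most two of them have the same order. The elementary estimates in the next proof are those of \cite{GKKL}, \S3.

\begin{lema}\label{L:H2}
Let $M$ be the normal closure of $r$ elements of $F$. Let $N\le M$ be normal in $F$ and of finite index in $M$, and let $q^\mu$ be the exact power of the prime $q$ dividing $[M:N]$. Then $h^2(F/N,V)\le(r+21\mu)m$ for every irreducible $\F_q[F/N]$-module $V$ of finite dimension $m$.
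\end{lema}
\begin{proof}
Put $H=F/N$, and use induction on $[M:N]$. If $N=M$, then $\mathrm H^2(H,V)$ is a quotient of $\Hom_F(M,V)$, whose dimension is at most $rm$. Otherwise let $W\le M/N$ be a minimal normal subgroup of $H$, and let $q^v$ be the $q$-part of $|W|$. The Hochschild--Serre spectral sequence gives
$$h^2(H,V)\le h^2(H/W,V^W)+h^1(H/W,\mathrm H^1(W,V))+\dim \mathrm H^2(W,V)^H .$$
Since $V^W$ is $0$ or $V$, induction bounds the first term by $(r+21(\mu-v))m$. The other terms vanish if $v=0$, so let $v\ge1$. Restriction to a Sylow $q$-subgroup gives $h^1(W,V)\le vm$. As $H$ has two generators, the second term is at most $2vm$. It suffices to bound the third by $19vm$.

If $W$ is elementary abelian, it acts trivially on $V$, and there is an exact sequence of $H$-modules
$$0\to\Ext_\Z(W,V)\to \mathrm H^2(W,V)\to\Hom(\wedge^2W,V)\to0 .$$
The module on the left has dimension $vm$. The invariants of the module on the right embed in $\Hom_H(W,\Hom(W,V))$. This has dimension at most $vm$, because one element generates $W$ as a module.

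Otherwise $W=\Sigma^k$, with $\Sigma$ nonabelian simple and $k\le v$. By Clifford's theorem, $V$ is a direct sum of irreducible $W$-modules $U$. If $U$ is trivial, then $h^2(W,U)=k\,h^2(\Sigma,\F_q)\le19k$. If not, write $W=W_1\times W_2$, where $W_2$ is the kernel of $U$. Since $W_2$ is perfect and $U^{W_1}=0$, the K\"unneth formula and (\ref{E:GKKL}) give $h^2(W,U)=h^2(W_1,U)\le19\dim U$.
\end{proof}

\begin{thm}\label{T:count}
If $M$ is the normal closure of $r$ elements of $F$, then at most $(n^*)^{r+34}$ subgroups of index $n$ in $M$ are normal in $F$.
\end{thm}
\begin{proof}
Let $n=\prod q^{\mu_q}$. We count the unrefinable chains $M=N_0>N_1>\dots>N_s$ of normal subgroups of $F$ with $[M:N_s]=n$. The indices $n_j=[N_j:N_{j+1}]$ form an ordered factorization of $n$. There are at most $n^2$ of these, by induction and the inequality $\sum_{k\ge2}k^{-2}<1$. Fix one, and suppose that $N_j$ has been chosen.

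Suppose that $n_j=q^m$. Then $N_{j+1}$ is the kernel of an element of $\Hom_F(N_j,V)$, where $V$ is an irreducible $\F_q[F/N_j]$-module of dimension $m$. There are at most $q^{2m^2}$ choices for $V$. The five-term exact sequence and Lemma~\ref{L:H2} give
$$\dim\Hom_F(N_j,V)\le h^1(F,V)+h^2(F/N_j,V)\le(2+r+21\mu_q)m .$$
For each $q$, the exponents $m$ add up to at most $\mu_q$. So all these steps together allow at most $(n^*)^{r+25}$ choices.

Otherwise $N_j/N_{j+1}\cong\Sigma^k$ with $\Sigma$ nonabelian simple, and there are at most $n_j$ possibilities for $(\Sigma,k)$. Here $N_{j+1}$ is the intersection of $N_j$ with the kernel of a homomorphism $F\to\Aut(\Sigma^k)$. There are at most $(|\Sigma|^{2k}k!)^2\le n_j^4\,2^{2k^2}$ such homomorphisms. The exponents $k$ add up to at most $\mu_2$. So these steps together allow at most $n^5(n^*)^2$ choices. Finally, $n\le n^*$.
\end{proof}

\section{Covers of prime degree}\label{S:prime}

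Let $D:\C\to\Z/d$ be a function with discrete support whose values generate $\Z/d$. Let $P_D\to\C$ be the cyclic cover, with deck group $K=\Z/d$, in which a small positive loop around $z$ has monodromy $D(z)$. An affine map $\gamma$ lifts to an isomorphism $P_D\to P_{D'}$ exactly when $D'\circ\gamma=\lambda D$ for a unit $\lambda$. The lift then acts on $K$ as multiplication by $\lambda$. The same holds for maps $z\mapsto\alpha\bar z+\beta$, except that the lift acts as $-\lambda$.

\begin{lema}\label{L:powers}
Let $D$ be invariant under a lattice $I$ of translations, with preimage $T$ in $\Aut P_D$. If $n$ is a positive multiple of $2d$, then $T^n=\{\tau^n:\tau\in T\}$ is a lattice over $nI$.
\end{lema}
\begin{proof}
The group $K$ is central in $T$ and contains $[T,T]$. Since $d$ divides $n$ and $\binom n2$, the map $\tau\mapsto\tau^n$ is a homomorphism with kernel $K$.
\end{proof}

For the rest of this section $d=p$ is prime. A {\it pattern} is a pair $(\Delta,D)$, where $\Delta=R\rtimes\langle\zeta\rangle$ and $D\ne0$ is supported on the centers of rotation of $\Delta$, such that $D\circ\gamma=\chi(\gamma)D$ for a character $\chi:\Delta\to\F_p^\times$. We identify $D$ with its nonzero multiples. The {\it group} of the pattern is the preimage $H$ of $\Delta$ in $\Aut P_D$. It is triangular.

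If $(P,L)$ is a pair as in Theorem~\ref{T:unfold}, then $\Nor(L)$ is the group of a pattern. Indeed, by Lemma~\ref{L:flat} the map $u$ is Galois, and $\Nor(L)$ contains the deck group when $p$ is odd. When $p=2$, the deck group is central in $\Aut P$.

The centers of rotation of $\Delta$ form three orbits $O_1,O_2,O_3$. We order them as in the signatures $[2,4,4]$, $[2,3,6]$, $[3,3,3]$, with $O_3=R$. Modulo $R$ their sizes are $(2,1,1)$, $(3,2,1)$, $(1,1,1)$. If $\chi=1$, we write $D=(a_1,a_2,a_3)$, where $a_j$ is the value of $D$ on $O_j$.

In general let $\chi_j$ be the value of $\chi$ on the smallest positive rotation of $\Delta$ about a point of $O_j$. Then $\chi_1\chi_2\chi_3=1$, and $\chi_j=1$ if $D$ is nonzero on $O_j$. So if $\chi\ne1$, then $D$ is supported on one orbit and is determined by $\chi$. With $\iota$ and $\xi$ denoting elements of orders $4$ and $3$ in $\F_p^\times$, the possibilities for $\chi\ne1$ are
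\begin{center}
\begin{tabular}{ll}
$t=4$: & $(1,-1,-1)$, $(-1,-1,1)$, $(-1,1,-1)$, $(1,\iota,-\iota)$;\\
$t=6$: & $(-1,1,-1)$, $(1,\xi,\xi^2)$;\\
$t=3$: & the permutations of $(1,\xi,\xi^2)$.
\end{tabular}
\end{center}
Put $R_0=R\cap\ker\chi$. Let $w$ be the number of points of the support of $D$ modulo $R_0$, and let $e\in\F_p$ be the sum of the values of $D$ at these points. We call the pattern {\it special} if $(p,t)$ is $(2,4)$ or $(3,3)$, or if $(p,t)=(3,6)$ and $\chi\ne1$. In these cases $R_0=R$.

\begin{lema}\label{L:ideal}
Let $H$ be the group of a pattern.
\begin{enumerate}
\item[(a)] If the pattern is not special, then $\nu_H=1$. Also $I_H=R_0$ if $e=0$, and $I_H=pR_0$ if $e\ne0$.
\item[(b)] If it is special, then $\nu_H=p$. Also $I_H=pR$ if $e\ne0$; $I_H=R$ if $D=(1,1,1)$; and $I_H=\varpi R$ otherwise.
\end{enumerate}
\end{lema}
\begin{proof}
The preimage $T_0$ of $R_0$ is the centralizer of $K$ in $T$. The commutator of lifts of a basis of $R_0$ is the monodromy around a period parallelogram, namely $\pm e$. Since $\chi(\gamma)e=e$ for all $\gamma\in\Delta$, we have $e=0$ whenever $\chi\ne1$.

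If $R_0\ne R$, then $T_0$ is abelian, and $T=\langle T_0,\tau\rangle$ for some $\tau$. The center $Z(T)$ is the kernel of the homomorphism $[\tau,\,\cdot\,]:T_0\to K$, which is bijective on $K$. So $Z(T)$ is itself a normal lattice over $R_0$, and (a) holds.

Now let $R_0=R$. Then $Z(T)$ is the preimage of $R$ if $e=0$, and of $pR$ if $e\ne0$. The operator $\Phi_t(c)$ maps $Z(T)$ into $K$, and acts on $K$ as the scalar $\Phi_t(\chi_3)$. The scalars which occur are
$$\Phi_4(\pm1)=2,\qquad\Phi_3(1)=\Phi_6(-1)=3,\qquad\Phi_6(1)=1,\qquad\Phi_6(\xi^2)=-2\xi^2 .$$
They vanish exactly in the special cases. In the other cases, each coset of $K$ in $Z(T)$ has exactly one element in $A$. This proves (a).

In the special cases $K\subseteq A$, so $\nu_H=p$. Suppose that $e\ne0$, and let $\tau$ lift translation by $1$. If $p=2$, then $c^2$ inverts $\tau^2$. If $p=3$, then cubing is a homomorphism $T\to Z(T)$ which kills $K$. Either way $\tau^p\in A$, so $I_H=pR$.

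Suppose that $e=0$. Then $I_H$ is the kernel of the $R$-linear map $R\to K\cong R/\varpi R$ induced by $\Phi_t(c)$. If $t=4$, a lift $x$ of the half-turn about $1/2$ can be written $\tau c^2$, with $\tau$ over $1$. Since $x^2=a_1$ and $c^4=a_3$ in $K$, we get $\Phi_4(c)\tau=a_1-a_3$. If $t=3$, a lift $x$ of the rotation about a point of $O_1$ nearest to $0$ can be written $\tau c$, with $\tau$ over a unit. Since $x^3=a_1$ and $c^3=a_3$, we get $\Phi_3(c)\tau=a_1-a_3$. As $e=0$, these values vanish only for $D=(1,1,1)$.

Finally, if $t=6$, then $\Phi_3(c^2)=\Phi_3(c)\Phi_6(c)$, and $\Phi_3(c)$ is bijective on $K$. So $A$ is unchanged on passing to the subgroup with $t=3$. For that subgroup $D=(1,-1,0)$, and hence $I_H=\varpi R$.
\end{proof}

A pattern is {\it maximal} if its group is all of $\Aut P_D$. The normalizer of $\Delta$ in $\Aff(\C)$ is $\varpi^{-1}R\rtimes R^\times$ if $t=3$ or $4$, and is $\Delta$ if $t=6$. Modulo $\Delta$, it interchanges $O_2$ and $O_3$ if $t=4$, and is the full symmetric group of the three orbits if $t=3$. Two maximal patterns define isomorphic covers exactly when they have the same $t$ and are related by this normalizer. We then put them in the same {\it class}.

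\begin{lema}\label{L:maximal}
The patterns which are not maximal are the following.
\begin{center}
\begin{tabular}{ll}
$t=4$: & $D=(a_1,a_2,a_2)$, $D=(0,1,-1)$, and $\chi=(1,-1,-1)\ne1$;\\
$t=6$: & $D=(1,0,1)$ and $D=(0,1,1)$;\\
$t=3$: & $D=(a_1,a_2,a_3)$, fixed up to a scalar by a nontrivial permutation.
\end{tabular}
\end{center}
The group of such a pattern is not the normalizer of any lattice, except possibly when $p=3$ and either $t=3$, or $t=6$ and $D=(0,1,1)$.
\end{lema}
\begin{proof}
The translations in $\phi(\Aut P_D)$ form an $R$-module $\tilde R\supseteq R$, whose elements are differences of points of the support.

If $t=4$, then $\tilde R\subseteq\frac12R$. So the pattern is non-maximal exactly when $\tilde R$ contains $R'=\varpi^{-1}R$, that is, when the normalizer of $\Delta$ preserves $D$ up to scalars. This gives the first line.

If $t=6$, then $\tilde R\subseteq(2\varpi)^{-1}R$. For a non-maximal pattern, $\tilde R$ therefore contains $R'=\frac12R$ or $R'=\varpi^{-1}R$. The translations in $\tilde R$ are commutators, so they leave $D$ invariant. Since the support consists of centers of $\Delta$, the function $D$ is constant on $R'$ and zero elsewhere. This gives the second line.

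If $t=3$, the support lies in $\varpi^{-1}R$, so $\phi(\Aut P_D)$ lies in the normalizer of $\Delta$. The six patterns with $\chi\ne1$, when they exist, are permuted freely. This gives the third line.

For the last assertion, let $H'>H$ be the preimage of $R'\rtimes\langle\zeta\rangle$ if $t=4$ or $6$. If $t=3$, let $H'=\Aut P_D$ and $R'=\tilde R$. Use primes for the invariants of $H'$. Outside the stated exceptions, $\nu_H=\nu_{H'}$. It suffices to show that $I_H\subseteq I_{H'}$, for then every normal lattice of $H$ is normal in $H'$, by Lemma~\ref{L:module}.

Now $e=[R_0':R_0]\,e'$, and $[R_0':R_0]$ divides $[R':R]$. So the inclusion follows from Lemma~\ref{L:ideal}(a), except in the following cases with $p=2$. If $t=6$ and $D=(1,0,1)$, then $I_H=R=2R'=I_{H'}$. If $t=4$, the pattern $(a_1,a_2,a_2)$ becomes $(0,a_1,a_2)$ relative to $R'$. Then $I_H=\varpi R=2R'=I_{H'}$ if $a_1\ne a_2$, and $I_H=R=\varpi R'=I_{H'}$ if $a_1=a_2$.
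\end{proof}

Let $\varepsilon=1$ if $p\equiv1$ mod $4$, and $\varepsilon=0$ otherwise. Let $\eta=1$ if $p\equiv1$ mod $3$, and $\eta=0$ otherwise.

\begin{thm}\label{T:prime}
Let $p$ be prime and $g>p^2+1$. Put $n=g-1$ and $b=2n/(p-1)$.
\begin{enumerate}
\item[(a)] If $p\ge5$, then, with the coefficients of Table~\ref{Ta:coeff},
$$N_p(g)=\sum_{w=1}^6\Bigl[\alpha_w r_4\bigl(\tfrac bw\bigr)+\alpha'_w r_4\bigl(\tfrac b{p^2w}\bigr)+\beta_w r_3\bigl(\tfrac bw\bigr)+\beta'_w r_3\bigl(\tfrac b{p^2w}\bigr)\Bigr]+2\eta\,r_3\bigl(\tfrac b3\bigr).$$
To obtain $S_p(g)$, omit the last term and replace $r_3,r_4$ by $s_3,s_4$.
\item[(b)] If $p=2$, then
$$N_2(g)=2r_4(\tfrac n2)+2r_4(\tfrac n6)+r_3(n)+r_3(\tfrac n2)+r_3(\tfrac n3)+r_3(\tfrac n6)+r_3(\tfrac n{10}).$$
To obtain $S_2(g)$, replace $r_3,r_4$ by $s_3,s_4$.
\item[(c)] If $p=3$, then
\begin{align*}
N_3(g)={}&r_4(\tfrac n2)+r_4(\tfrac n3)+r_4(\tfrac n9)+r_4(\tfrac n{27})+r_4(\tfrac n{36})+2r_3(\tfrac n3)+5r_3(\tfrac n6)\\
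&+r_3(\tfrac n9)+2r_3(\tfrac n{18})+2r_3(\tfrac n{27})+r_3(\tfrac n{36})+2r_3(\tfrac n{45})+2r_3(\tfrac n{54}).
\end{align*}
To obtain $S_3(g)$, replace $r_3,r_4$ by $s_3,s_4$, and subtract $2$ if $n/6$ is the square of an integer.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\caption{Coefficients for $p\ge5$}\label{Ta:coeff}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$w$&$\alpha_w$&$\alpha'_w$&$\beta_w$&$\beta'_w$\\ \hline
1&0&1&0&1\\
2&1&$(p-3)/2$&1&$(p-1)/2$\\
3&1&$p-2$&$(p+1+4\eta)/6$&$(p^2-1)/6$\\
4&$(p-3)/2+\varepsilon$&$(p^2-4p+5)/2$&1&$p-3$\\
5&0&0&1&$p-2$\\
6&0&0&$p-2$&$p^2-3p+3$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{proof}
We count the pairs of Theorem~\ref{T:unfold}. For a lattice over $I$, the map $P_D/L\to\C/I$ has $w[R_0:I]$ branch points, and this number must be $b$. Distinct normal lattices of $\Aut P_D$ give distinct surfaces. So, by Lemma~\ref{L:module}, each class of maximal patterns contributes
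\begin{equation}\label{E:contrib}
\nu_H\,r\Bigl(\frac{b}{w[R_0:I_H]}\Bigr)
\end{equation}
surfaces, where $r=r_4$ if $t=4$ and $r=r_3$ otherwise. By Lemma~\ref{L:maximal}, there are no other surfaces when $p\ne3$.

To find mirror images we use $\kappa(z)=-\bar z$. This map preserves each $O_j$, inverts $\chi$, and sends $I$ to $\bar I$. It therefore fixes every class, except that it interchanges the two classes with $t=6$ and $\chi=(1,\xi,\xi^2)$. Those two give no symmetric surfaces. In any other class with $\nu_H=1$, the surface over $I$ is symmetric exactly when $I=\bar I$.

\medskip
(a) Table~\ref{Ta:patterns} lists the classes of maximal patterns. When $\chi=1$, the sum $e$ is $2a_1+a_2+a_3$, $3a_1+2a_2+a_3$ or $a_1+a_2+a_3$, for $t=4,6,3$. The entries are obtained by removing the patterns of Lemma~\ref{L:maximal} and dividing by the action of the normalizer. For example, take $t=3$. There are $(p-2)(p-3)$ projective triples with distinct nonzero entries. Of these, $p-5$ have $e=0$, namely $(1,a,-1-a)$ with $a\ne0,\pm1,-2,-\frac12$. Among the latter, $2\eta$ are fixed by a $3$-cycle. All the others fall into orbits of size six. By Lemma~\ref{L:ideal}(a), each class contributes $r(b/w)$ if $e=0$, and $r(b/p^2w)$ if $e\ne0$. Adding these contributions gives (a).

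\begin{table}[ht]
\caption{Numbers of classes of maximal patterns for $p\ge5$; here $a,a'\ne0$}\label{Ta:patterns}
\begin{center}
\begin{tabular}{|c|l|c|c|c|}\hline
$t$&pattern&$w$&$e=0$&$e\ne0$\\ \hline
4&$(0,0,1)$&1&0&1\\
&$(0,1,a)$, $a\ne\pm1$&2&0&$(p-3)/2$\\
&$(1,0,a)$&3&1&$p-2$\\
&$(1,a,a')$, $a\ne a'$&4&$(p-3)/2$&$(p^2-4p+5)/2$\\
&$\chi=(-1,-1,1)$&2&1&0\\
&$\chi=(1,\iota,-\iota)$&4&$\varepsilon$&0\\ \hline
6&$(0,0,1)$, $(0,1,0)$, $(1,0,0)$&1, 2, 3&0&1 each\\
&$(0,1,a)$, $(1,0,a)$, $a\ne1$&3, 4&1 each&$p-3$ each\\
&$(1,a,0)$&5&1&$p-2$\\
&$(1,a,a')$&6&$p-2$&$p^2-3p+3$\\
&$\chi=(-1,1,-1)$&2&1&0\\
&$\chi=(1,\xi,\xi^2)$&3&$2\eta$&0\\ \hline
3&$(0,1,a)$, $a\ne\pm1$&2&0&$(p-3)/2$\\
&$(1,a,a')$, orbit of size six&3&$(p-5-2\eta)/6$&$(p^2-6p+11)/6$\\
&$\chi=(1,\xi,\xi^2)$&3&$\eta$&0\\ \hline
\end{tabular}
\end{center}
\end{table}

\medskip
(b) Here $b=2n$ and $\chi=1$. There are no maximal patterns with $t=3$. For $t=6$ the maximal patterns are $(0,1,0)$, $(0,0,1)$, $(1,1,1)$, $(1,0,0)$, $(1,1,0)$. They give the five terms in $r_3$, in the order stated. For $t=4$ the classes are $(0,0,1)$ and $(1,0,1)$. They have $\nu_H=2$ and $I_H=2R$, and give the terms in $r_4$.

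In the last two classes, let $\tau$ lie over $1$. A lift of $\kappa$ inverts $\tau^2\in A$. If $I=2J$ is self-conjugate, the lift therefore preserves the lattice $J\cdot\tau^2$. So it also preserves the other normal lattice over $I$, and both surfaces are symmetric.

\medskip
(c) Here $b=n$. The rows of Table~\ref{Ta:patterns} with $t=4$ remain valid, and give the terms in $r_4$. There are no maximal patterns with $t=3$. For $t=6$ and $\chi=1$, the maximal patterns and the denominators in (\ref{E:contrib}) are as follows, where $a=\pm1$:
$$
\begin{array}{cccccccc}
(0,0,1)&(0,1,0)&(1,0,0)&(0,1,-1)&(1,0,-1)&(1,a,0)&(1,a,a)&(1,a,-a)\\
9&18&3&27&36&45&6&54
\end{array}
$$

The pattern with $t=6$ and $\chi\ne1$ contributes $3r_3(n/6)$. Its three lattices over $I\subseteq\varpi R$ are the images of the $R$-linear sections $I\to A$. They form an affine space over $\Hom(I/\varpi I,K)\cong\F_3$. Since $\kappa$ preserves $D$, its lift acts on $K$ as $-1$. On $I/\varpi I$ it acts as $-1$ if $I=(a)$, and as $+1$ if $I=(a\varpi)$, where now $a\in\Z$. The lift acts on the three lattices as an affine map whose square is the identity. So it fixes all three in the first case, and exactly one in the second. The second case is $n=6a^2$, and it accounts for the subtraction of $2$.

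It remains to count the lattices whose normalizer is one of the exceptions in Lemma~\ref{L:maximal}. Each of them is normal in the group $H$ of a pattern with $t=3$. Up to permutations there are three cases.

If $D=(1,-1,0)$, the last paragraph of the proof of Lemma~\ref{L:ideal} shows that the lattices are those just counted.

If $D$ is $(0,0,1)$, $(1,1,0)$ or $(1,1,-1)$, then $H$ has index two in the group of the maximal pattern $(0,0,1)$, $(0,1,0)$ or $(0,1,-1)$ with $t=6$. Of the three normal lattices of $H$ over $I\subseteq3R$, exactly one is normal in the larger group. The other two are conjugate, and give one new surface. This adds $r_3(n/9)+r_3(n/18)+r_3(n/27)$.

If $D=(1,1,1)$, then $H$ is normal of index three in the group $H'$ of the pattern $(0,0,1)$ with $t=3$ and translation lattice $R'=\varpi^{-1}R$. For $I\subseteq\varpi R=3R'$, the three lattices over $I$ are normal in $H'$ and have been counted. For any other nonzero ideal $I\subseteq R$, none of them is normal in $H'$. So they are conjugate, and give one new surface. This adds $r_3(n/3)-r_3(n/9)$.

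Each new surface is determined by $D$ and $I$, so it is symmetric exactly when $I=\bar I$. Adding all the contributions gives (c).
\end{proof}

The formula for $S_2(g)$ agrees with the list of full actions in \cite{TW}, Theorem 6.3.

\begin{coro}\label{C:max}
For $p$ prime,
$$\max_{g>p^2+1}S_p(g)=\begin{cases}12&\mbox{if }p=3,\\[1mm] \frac12(3p^2-5p+6)+\varepsilon&\mbox{if }p\ne3.\end{cases}$$
The maximum is attained for $g=1+36(p-1)p^2a^2$, for every integer $a\ge1$.
\end{coro}
\begin{proof}
Let $p\ge5$, and let $k$ be the squarefree part of $b$. The terms of $S_p(g)$ fall into five groups. A group can be nonzero only for the values of $k$ shown.
\begin{center}
\begin{tabular}{lll}
terms&$k$&sum of coefficients\\ \hline
$s_4$, $w=1,2,4$&$1,2$&$1+(p-1)^2/2+\varepsilon$\\
$s_4$, $w=3$&$3,6$&$p-1$\\
$s_3$, $w=1,3,4$&$1,3$&$p-1+(p^2+p+4\eta)/6$\\
$s_3$, $w=2,6$&$2,6$&$(p-1)^2+(p+1)/2$\\
$s_3$, $w=5$&$5,15$&$p-1$
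\end{tabular}
\end{center}
The first and fourth sums are the largest of their kinds. All their terms contribute when $b=72p^2a^2$, and their total is the stated value.

For $p=3$, the same computation gives the bounds $9,12,8,9,2,2$ when the squarefree part of $n$ is $1,2,3,6,5,15$. For $p=2$, it gives $4,4,4,4,1,1$ when that part is $1,2,3,6,10,30$. All other squarefree parts give $0$. The values $12$ and $4$ are attained at $n=648a^2$ and $n=144a^2$, respectively.
\end{proof}

\section{Exceptional points}\label{S:exceptional}

We return to an arbitrary degree $d\ge2$. The letters $c$ and $C$, with or without subscripts, now denote positive absolute constants.

The thirteen homomorphisms of Lemma~\ref{L:flat}(b) have finitely presented images. Hence their kernels $M$ are normal closures of boundedly many elements. The kernel of $F\to H$ has index $|K|$ in $M$, and $|K|$ divides $\deg P$. So Theorem~\ref{T:count} gives the following.

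\begin{lema}\label{L:finite}
Up to isomorphism, there are at most $(d^*)^{C_1}$ pairs $(P,H)$ in which $P$ is a periodic cover of degree dividing $d$ and $H\le\Aut P$ is triangular.
\end{lema}

\begin{thm}\label{T:shape}
For each $d$ there are rational numbers $\lambda_k,\lambda'_k$ $(k\ge1)$, almost all zero, such that
$$N_d(g)=\sum_k\Bigl[\lambda_k\,r_4\Bigl(\frac{g-1}k\Bigr)+\lambda'_k\,r_3\Bigl(\frac{g-1}k\Bigr)\Bigr]$$
whenever $(g,d)$ is stable. In this range $N_d(g)\le(d^*)^C\sigma_0(g-1)$, and $N_d(g)$ is unbounded as a function of $g$.
\end{thm}
\begin{proof}
By Lemma~\ref{L:finite}, only finitely many covers $P$ occur in Theorem~\ref{T:unfold}. Each $\Aut P$ has finitely many triangular subgroups, since these lift to subgroups of coarea less than $2\pi$ in a fixed cocompact Fuchsian group.

Fix a triangular $H$. For $H'\ge H$, let $f_H(H')$ be the number of lattices of genus $g$ which are contained in $H$ and have normalizer $H'$. Then $\sum_{H''\ge H'}f_H(H'')$ counts the normal lattices of $H'$ of genus $g$ lying in the core of $H$ in $H'$. By Lemma~\ref{L:module}, this sum is of the required form as a function of $g$. By downward induction on $H'$, so is $f_H(H)$. The first assertion follows, because
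$$N_d(g)=\sum_P\sum_H\frac{f_H(H)}{[\Aut P:H]}.$$

The inequality follows from Lemmas~\ref{L:module} and~\ref{L:finite}, since $\nu_H\le d$. Finally, $\M_g(p)\subseteq\M_g(d)$ for each prime $p\mid d$, and $N_p(g)$ is unbounded by Theorem~\ref{T:prime}.
\end{proof}

\begin{thm}\label{T:main}
There are absolute constants $c,C>0$ such that the following hold for every $d\ge2$.
\begin{enumerate}
\item[(a)] If $(g,d)$ is stable, then $S_d(g)\le(d^*)^C$. Moreover $S_d(g)=0$ unless $2g-2=ka^2$ for some positive integers $a$ and $k\le18(d-1)$.
\item[(b)] $S_d(g)\ge(d^*)^c$ for infinitely many $g$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Let $P/L$ be symmetric, and put $H=\Nor(L)$ and $I=\phi(L)$. By Theorem~\ref{T:unfold}, some map $z\mapsto\alpha\bar z+\beta$ normalizes both $\phi(H)$ and $I$. So $\alpha$ is a unit of $R$, and $I=\bar I$. By (\ref{E:genus}), the norm of $I$ is determined by $g$ and $(P,H)$. There is at most one self-conjugate ideal of that norm, and at most $d$ normal lattices lie over it. Lemma~\ref{L:finite} now gives the bound. The norm is $a^2$, $2a^2$ or $3a^2$, so (\ref{E:genus}) also gives the second assertion.

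\medskip
(b) Let $s=\limsup_gS_d(g)$, which is finite by (a). We use two constructions.

First take $\Delta$ with $t=6$. Let $D:\C\to\Z/d$ have the values $1,a_2,a_3$ on $O_1,O_2,O_3$, where $a_2,a_3$ are units, and let it vanish elsewhere. The preimage $H$ of $\Delta$ is triangular, with the maximal signature $[2d,3d,6d]$. For $a\ge1$, the lattice $L=T^{2da}$ of Lemma~\ref{L:powers} is normalized by $H$ and by the lifts of $\kappa$. So $P_D/L$ is a symmetric exceptional point with $2g-2=24(d-1)d^2a^2$, and $\Nor(L)=H$. Since $\Delta$ is its own normalizer, Theorem~\ref{T:unfold} shows that distinct $D$ give distinct surfaces when $a$ is large. For $d\ge3$, the ring $\Z/d$ has at least $\max(2,\sqrt{d/2})$ units. Using Corollary~\ref{C:max} for $d=2$, we conclude that
\begin{equation}\label{E:first}
s\ge\max(2,\sqrt d\,).
\end{equation}

The second construction is a version, invariant under a reflection, of the usual way of producing many $q$-groups (compare \cite{Ma}). Let $\Pi$ be the commutator subgroup of $\mathrm{PSL}_2(\Z)$. It is free of rank two, and normal of index $12$ in $\mathrm{PGL}_2(\Z)$. The surface $\Hy/\Pi$ is a once-punctured torus, and $z\mapsto z+6$ is the commutator of a pair of free generators of $\Pi$.

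For a prime $q$, put $\Pi_1=\Pi$ and $\Pi_{j+1}=[\Pi_j,\Pi]\Pi_j^q$. The dimension $\rho_j$ of $V_j=\Pi_j/\Pi_{j+1}$ is the sum of the ranks of the first $j$ lower central factors of $\Pi$ (\cite{HB}, Chapter VIII, \S1). It is independent of $q$. By Witt's formula, $\rho_1=2$ and $\rho_j\sim2^{j+1}/j$. Hence $\rho_1+\dots+\rho_{j+1}\le C_2\rho_j$. Given $\mu\ge2$, choose $j$ maximal with $\rho_1+\dots+\rho_j\le\mu$. Then $\rho_j>\mu/C_2$.

Now $V_j$ is a module for a group of order $12$. So its largest semisimple quotient has at least $\rho_j/12$ simple summands, of at most $12$ isomorphism types. Thus $V_j$ has a quotient $U^m$ with $U$ simple and $m\ge\rho_j/144$. Each subspace of $\F_q^m$ gives a submodule of $U^m$, and there are at least $q^{\lfloor m^2/4\rfloor}$ subspaces. Hence at least $q^{c_1\mu^2-1}$ subgroups of $\Pi$, of index dividing $q^\mu$, are normal in $\mathrm{PGL}_2(\Z)$. If we take $c_1\le1$, this holds for $\mu=1$ too.

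Intersecting over the prime powers in $d$, we obtain at least $(d^*)^{c_1}/d$ subgroups $N\le\Pi$, normal in $\mathrm{PGL}_2(\Z)$, with $\Pi/N$ nilpotent of order dividing $d$. At most $d^4$ of these quotients are abelian, since $(\Z/d)^2$ has at most $d^4$ subgroups. We discard them. For each remaining $N$, the commutator of the free generators has order $o\ge2$ in $\Pi/N$.

For $a$ prime to $d$, put $N_a=N\cap[\Pi,\Pi]\Pi^a$, so that $\Pi/N_a\cong\Pi/N\times(\Z/a)^2$. Let $X_{N,a}$ be the compactification of $\Hy/N_a$. It covers the torus belonging to $[\Pi,\Pi]\Pi^a$ with degree $[\Pi:N]$, and is branched to order $o$ over $a^2$ points. So it lies in $\M_g(d)$, where
$$2g-2=a^2\,[\Pi:N]\,(1-1/o).$$
The group $\mathrm{PSL}_2(\Z)/N_a$ acts on it with the maximal signature $[2,3,6o]$, and $z\mapsto-\bar z$ induces a symmetry. Because this action is full and its periods are distinct, the surface determines $N_a$. In turn $N_a$ determines $N$, since $N/N_a$ is the product of the Sylow subgroups of $\Pi/N_a$ for the primes dividing $a$.

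The integer $[\Pi:N](1-1/o)$ takes at most $d$ values. For each $a$, therefore, at least $(d^*)^{c_1}/d^2-d^3$ of these surfaces have the same genus. Together with (\ref{E:first}), this gives
$$(d^*)^{c_1}\le d^2s+d^5\le s^5+s^{10}\le s^{11},$$
which proves (b).
\end{proof}

Recall that the {\it gonality} of a surface is the least degree of a nonconstant map from it to the sphere. The next theorem has no restriction on the genus.

\begin{thm}\label{T:gonality}
There are absolute constants $c,C>0$ with the following property. For all $g,d\ge2$, at most $d^{C\log d}$ symmetric exceptional points of $\M_g$ have gonality at most $d$. For each $d\ge4$, their number is at least $d^{c\log d}$ for infinitely many $g$.
\end{thm}
\begin{proof}
For the lower bound, apply Theorem~\ref{T:main}(b) to the largest power of $2$ not exceeding $d/2$. For $g\le21d^2$, the upper bound follows from \cite{SW}, Theorem 2, by which there are at most $g^{C_3\log g}$ exceptional points of genus at most $g$.

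Let $g>21d^2$. Since $d^*\le d^{\log_2d}$, it suffices to show that at most $(d^*)^{C_4}$ symmetric exceptional points $X$ have gonality exactly $d$. Take $Y$ as in Lemma~\ref{L:tower}, with $\gamma=0$. If $Y$ has genus $1$, then $X\in\M_g(d)$ and Theorem~\ref{T:main}(a) applies.

Suppose that $Y$ is a sphere. Let $G=\Aut X$, let $K$ be the kernel of its action on $Y$, and put $Q=G/K$. Then $|K|$ divides $d$, and $|Q|>84$ by (\ref{E:RH}). So $Q$ is cyclic or dihedral. Choose a coordinate $y$ on $Y$ such that the elements of $Q$ of order greater than two fix $0$ and $\infty$.

If $x_j$ has order at most two in $Q$, then $m_j\le2d$. Otherwise the $|G|/m_j$ points of $X$ over the $j$th branch point are zeros or poles of $y$, so $|G|/m_j\le2d$. By (\ref{E:RH}), these three bounded integers and $g$ determine $|G|$. There are thus at most $(4d)^3$ possibilities for $|G|$, and at most $d$ for $|K|$. Fix both.

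If $Q$ is dihedral, two of the $x_j$ map to a generating pair of reflections. So there are three possible kernels of $F\to Q$. If $Q$ is cyclic of order $n$, then $y^n$ descends to a function of degree at most $d$ on $X/G$. If this function has order $b_j$ at the $j$th branch point, then $y\circ x_j=e^{2\pi ib_j/n}y$ and $|b_j|\le d$. So there are at most $(2d+1)^2$ possible kernels. In both cases the kernel is the normal closure of three elements. By Theorem~\ref{T:count}, it contains at most $(d^*)^{37}$ candidates for the kernel of $F\to G$, and the latter determines $X$.
\end{proof}

\section{Ovals of symmetries}\label{S:ovals}

The {\it ovals} of a symmetry are the components of its fixed set. Theorem 7.2 of \cite{TW} exhibits exceptional points of $\M_g(2)$ whose symmetries have on the order of $\sqrt g$ ovals. These points lie in $\M_g(d)$ for every even $d$. For odd $d$, the number of ovals is bounded.

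\begin{thm}
If $d$ is odd and $(g,d)$ is stable, then a symmetry of an exceptional point of $\M_g(d)$ has at most $2d$ ovals. For each odd $d\ge3$, equality occurs in infinitely many genera.
\end{thm}
\begin{proof}
Write the surface as $P/L$. The symmetry descends to a symmetry of the torus $\C/\phi(L)$, which has at most two ovals. By Lemma~\ref{L:flat}(c), the map $u$ is Galois of odd degree, so all its local degrees are odd. A real power series of odd order is a local homeomorphism of the real line. Hence each oval of $P/L$ covers a whole oval of the torus, and there are at most $2d$ of them.

For equality, define $D$ on $\Z[i]$ by $D(m+ni)=(-1)^{m+n}\in\Z/d$, and let it vanish elsewhere. Let $T$ be the preimage of $2\Z[i]$ in $\Aut P_D$. For $a\ge1$ let $L=T^{2da}$, a lattice over $4da\,\Z[i]$. It is normal in the preimage of $\Z[i]\rtimes\langle i\rangle$, so $P_D/L$ is exceptional.

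The map $z\mapsto1-\bar z$ negates $D$. So its lifts centralize $K$, and they normalize $L$. As $d$ is odd, one of these lifts is an involution $\sigma$. On the torus, $\sigma$ fixes the two circles $\mathrm{Re}\,z=\frac12$ and $\mathrm{Re}\,z=\frac12+2da$, which contain no branch value. Each fiber over these circles has odd size, so it contains a fixed point of $\sigma$. Since $\sigma$ commutes with $K$, the whole fiber is fixed.

Finally, the preimage in $P_D$ of either vertical line consists of $d$ lines. Each is preserved by a lift $\tau$ of $z\mapsto z+2i$, and $\tau^{2da}\in L$. So each of the two circles lifts to $d$ ovals.
\end{proof}

\end{document}
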